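\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Prescribed Bakry-\'Emery curvature on graphs]
{The Kazdan-Warner problem for the Bakry-\'Emery curvature of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which functions are the Bakry-\'Emery curvature of a graph with fixed edge weights and variable vertex measure. We prove a uniformization theorem: every connected, locally finite graph without triangles and leaves, finite or infinite, carries a measure of constant curvature. Neither triangles nor leaves can be allowed. The theorem is part of a Kazdan-Warner trichotomy for prescribed curvature. For small degree or large girth we also obtain results on uniqueness and on the convergence of a Ricci flow.
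\end{abstract}

\maketitle

\section{Introduction}
By the uniformization theorem every conformal class on a surface contains a metric of constant curvature. Kazdan and Warner \cite{KW74a,KW74b} asked which other functions occur as curvatures, and they reduced the question to an equation of the form $\Delta u=c-he^{u}$. With the graph Laplacian in place of $\Delta$, this equation was solved on finite graphs by Grigor'yan/Lin/Yang \cite{GLY16} and on canonically compactifiable graphs by Keller/Schwarz \cite{KS18}, see also \cite{Ge17,GJ18,SW22}. On a graph, however, the equation is only a model, as its solutions do not prescribe any of the established curvatures. Keller and Schwarz pointed this out and considered the geometric problem to be out of reach. Here we treat the geometric problem for the Bakry-\'Emery curvature.

The notion of a conformal change is suggested by the surface case. Passing from a metric $g$ to $e^{u}g$ in dimension two preserves the Dirichlet energy and multiplies the area measure by $e^u$. On a graph the energy is given by the edge weights $b$ and the area by a vertex measure $m$. So $b$ plays the role of the conformal class and $m$ that of the metric. The pair determines a Laplacian and, by Bochner's inequality, a curvature $K_m(x)$ at every vertex \cite{BE85,Sch99,LY10,CLP20}. Given $b$ and a function $k$, we look for a measure $m$ with
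\[K_m=k.\]
If there is one, we say that $k$ \emph{is a curvature}.

For the angle defect of triangulated surfaces the corresponding theory is well developed \cite{CL03,GLSW18}. For curvatures of abstract graphs the closest result is due to Lin/Liu \cite{LL26}. They vary the edge weights of a finite graph of girth at least six, where the Lin-Lu-Yau curvature is explicit, and show that it can be made constant exactly under a global density condition. Hua/Lin/Liu \cite{HLL26} study the associated flow on infinite graphs and prove convergence results when the target is assumed to be attainable. For the Bakry-\'Emery curvature, the idea of fixing $b$ and deforming $m$ appears in the Ricci flow of Hua/Lin/Wang \cite{HLW24}. The fixed points of their normalized flow are the measures of constant curvature, and they analyze cycles and one tree. A different flow, which aims at curvature sharpness, is studied in \cite{CKLMPS25}, and time changes of diffusions are treated in \cite{St18}. We know of no earlier general existence theorem for the equation $K_m=k$.

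Our theorems allow edge weights and any dimension parameter $N\in(0,\infty]$. In the standard case of unweighted edges and $N=\infty$, they say the following about a connected, locally finite graph without triangles and leaves.
\begin{itemize}
\item \emph{Uniformization.} There is a measure of constant curvature.
\item \emph{Finite graphs.} Every function is a curvature up to an additive constant. Moreover, all positive functions are curvatures, or zero is a curvature, or all slowly varying negative functions are curvatures (Theorem~\ref{t:finite}).
\item \emph{Infinite graphs.} Zero is a curvature, or all bounded, slowly varying negative functions are curvatures (Theorem~\ref{t:infinite}).
\item \emph{Degree at most four.} On a finite graph the three cases exclude each other and slow variation is no restriction. In the negative case, $k$ is a curvature if and only if $K_m\geq k$ for some $m$ (Theorem~\ref{t:small}).
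\item \emph{Girth at least five.} If the degree is bounded and at least three, there is exactly one measure of curvature $-1$, and its Laplacian is bounded (Theorem~\ref{t:girth}).
\end{itemize}
Uniformization needs no global hypothesis and no bound on the degree. It holds, for instance, for every bipartite graph without leaves. For $N<4$, which includes the dimension $N=2$ of a surface, it holds for all weighted graphs without triangles. The threshold $4$ is optimal, and one triangle can destroy existence. On infinite graphs we do not claim completeness, except in the last item.

We use neither a variational structure nor, in general, a comparison principle; the latter fails for degrees above four. Our starting point is that $K_m$ is a concave and homogeneous function of $1/m$, and so it extends to measures with infinite values. Without triangles and leaves, a vertex of infinite mass is never a point of minimal curvature, unless all masses are infinite. This permits a fixed point argument. Infinite graphs are then reached by exhaustion and a Harnack inequality.

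Section~\ref{s:setting} contains the definitions and these tools. Existence is proven in Sections~\ref{s:finite} and~\ref{s:infinite}. Sections~\ref{s:small} and~\ref{s:girth} deal with uniqueness and the Ricci flow, and Section~\ref{s:sharp} with leaves and triangles. The words positive and negative are always meant in the strict sense.

\section{The curvature as a function of the measure}\label{s:setting}
Let $X$ be a finite or countably infinite set with at least two elements. By a \emph{graph} we mean a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal. We write $x\sim y$ if $b(x,y)>0$. All graphs are assumed to be connected, and the number $d(x)$ of neighbors of each $x$, its \emph{degree}, is assumed to be finite. A \emph{leaf} is a vertex of degree one. We set
\[\deg(x)=\sum_y b(x,y),\qquad p(x,y)=\frac{b(x,y)}{\deg(x)}.\]
The graph has \emph{standard weights} if $b$ takes values in $\{0,1\}$. In this case $p(x,y)=1/d(x)$ for $x\sim y$.

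A \emph{measure} is a function $m:X\to(0,\infty)$. It defines the Laplacian
\[\Delta f(x)=\frac1{m(x)}\sum_y b(x,y)(f(y)-f(x))\]
and the forms given by $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$, $\Gamma(f)=\Gamma(f,f)$ and $2\Gamma_2(f)=\Delta\Gamma(f)-2\Gamma(f,\Delta f)$. We fix $N\in(0,\infty]$ and let
\[\theta=2-\frac4N\in(-\infty,2].\]
The \emph{Bakry-\'Emery curvature} $K_m(x)$ is the largest $K\in\R$ such that
\[\Gamma_2(f)(x)\geq\frac1N(\Delta f(x))^2+K\,\Gamma(f)(x)\qquad\text{for all }f:X\to\R.\]

\begin{definition}
A graph is \emph{admissible} if it has no triangles and, in case $N\geq4$, satisfies $p(x,y)\leq 1/2$ for all $x,y$. A function $h:X\to(0,\infty)$ is \emph{slowly varying} if
\[(1-4p(y,x))\,h(y)<(1-\theta p(y,x))\,h(x)\qquad\text{for all }x\sim y.\]
\end{definition}

\begin{remark}\label{r:adm}
For standard weights, $p\leq1/2$ means that there are no leaves. On an admissible graph we have $\theta p(x,y)\leq1$, with equality only if $N=\infty$ and $p(x,y)=1/2$. Positive constants are always slowly varying. On an admissible graph with $p\geq 1/4$ on all edges, every positive function is slowly varying.
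\end{remark}

We describe a measure by its \emph{rate} $r=\deg/(2m)$, and it is essential that we also allow $r$ to vanish. Let $F_x$ be the set of functions $f$ with $f(x)=0$ and $\sum_yp(x,y)f(y)^2=1$. For $f\in F_x$ and $r:X\to[0,\infty)$ define
\begin{align*}
T_f(y)&=\sum_zp(y,z)(f(z)-2f(y))^2-f(y)^2,\\
\ell_{x,f}(r)&=\Big(\theta\Big(\sum_yp(x,y)f(y)\Big)^2-1\Big)r(x)+\sum_yp(x,y)T_f(y)\,r(y),\\
K[r](x)&=\inf_{f\in F_x}\ell_{x,f}(r).
\end{align*}
The next statement is the usual local expansion of $\Gamma_2$, cf.\ \cite{LY10,CKLP22}, read as a function of the rate.

\begin{proposition}[Curvature formula]\label{p:formula}
For every measure $m$ we have $K_m=K[\deg/(2m)]$. The map $r\mapsto K[r](x)$ depends only on the values of $r\geq0$ at $x$ and its neighbors. It is concave, Lipschitz continuous and positively homogeneous of degree one.
\end{proposition}
\begin{proof}
Let $t=\deg/m$ and $f(x)=0$. We have
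\[2\Gamma(f,\Delta f)(x)=t(x)\sum_yp(x,y)f(y)\Delta f(y)-(\Delta f(x))^2\]
and $\Gamma(f)(y)-f(y)\Delta f(y)=\frac12t(y)T_f(y)$. Therefore,
\[2\Gamma_2(f)(x)=\frac{t(x)}2\sum_yp(x,y)t(y)T_f(y)-t(x)\Gamma(f)(x)+(\Delta f(x))^2.\]
If $\Gamma(f)(x)=0$, then $\Delta f(x)=0$ and $\Gamma_2(f)(x)\geq0$, so $f$ imposes no condition. Otherwise we may assume $f\in F_x$. Then $\Gamma(f)(x)=t(x)/2$ and
\[\Gamma_2(f)(x)-\frac1N(\Delta f(x))^2=\ell_{x,f}(t/2)\,\Gamma(f)(x),\]
which proves the formula.

Every $f\in F_x$ is bounded on the neighbors of $x$ by the number $M=\max_{y\sim x}p(x,y)^{-1/2}$. Truncating $f$ at $\pm2M$ does not increase $\ell_{x,f}(r)$. So $K[\,\cdot\,](x)$ is an infimum of linear functions with bounded coefficients, and the remaining statements follow.
\end{proof}

In particular, positive multiples of curvatures are curvatures. For a vertex $x$ let $v_x$ be the unit vector $(\sqrt{p(x,y)})_{y\sim x}$. The matrices below are indexed by the neighbors $y$ of $x$, and $\lmin$ denotes the smallest eigenvalue. The matrix in (c) is a special case of the curvature matrix of \cite{CKLP22}.

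\begin{lemma}\label{l:bounds}
Let $b$ be a graph, $r\geq0$ and $x\in X$.
\begin{itemize}
\item[(a)] If $r(x)=0$, then $K[r](x)\geq\min_{y\sim x}(4p(y,x)-1)r(y)$.
\item[(b)] If $x$ lies on no triangle, then
\[K[r](x)\leq\lmin\big(\diag(3r(y))+\theta r(x)v_xv_x^{T}\big)-r(x).\]
\item[(c)] If $x$ lies on no cycle of length three or four, then
\[K[r](x)=\lmin\big(\diag((4p(y,x)-1)r(y))+\theta r(x)v_xv_x^{T}\big)-r(x).\]
\item[(d)] If the edge $x\sim y$ lies on no cycle of length three or four, then
\[K[r](x)\leq(\theta p(x,y)-1)r(x)+(4p(y,x)-1)r(y).\]
\end{itemize}
\end{lemma}
\begin{proof}
Keeping only the term $z=x$ in $T_f$, we get
\begin{equation}\label{e:T}
T_f(y)\geq(4p(y,x)-1)f(y)^2,\qquad f\in F_x,\ y\sim x,
\end{equation}
with equality if $f(z)=2f(y)$ for all neighbors $z\neq x$ of $y$. This gives~(a).

For (b) and (c) we pass to the unit vector $g=(\sqrt{p(x,y)}f(y))_{y\sim x}$. In (b) we take $f$ supported on the neighbors of $x$, so that $T_f(y)=3f(y)^2$. In (c) no two neighbors of $x$ are adjacent or have a common neighbor other than $x$. So for any $g$ we can achieve equality in \eqref{e:T} for all $y$ at once.

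For (d) take $f$ to be a multiple of the function which is $1$ at $y$, is $2$ at the neighbors of $y$ other than $x$, and vanishes elsewhere.
\end{proof}

\begin{lemma}\label{l:local}
Let $b$ be admissible, $r\geq0$ and $c\geq0$. Assume $K[r](y)\geq-c$ or $r(y)=0$. Then, for every neighbor $x$ of $y$ and every further neighbor $w\neq x$ of $y$,
\begin{align}
(1-\theta p(y,x))\,r(y)&\leq3r(x)+c,\label{e:H1}\\
\theta^2p(y,x)p(y,w)\,r(y)^2&\leq(3r(x)+c)(3r(w)+c).\label{e:H2}
\end{align}
\end{lemma}
\begin{proof}
The case $r(y)=0$ is trivial. Otherwise Lemma~\ref{l:bounds}~(b), applied at $y$, shows that $\diag(3r(\cdot)+c-r(y))+\theta r(y)v_yv_y^T$ is positive semidefinite. Its diagonal entry at $x$ gives \eqref{e:H1}. This entry is at most $3r(x)+c$ by Remark~\ref{r:adm}, and likewise at $w$. Hence the principal minor for $\{x,w\}$ gives~\eqref{e:H2}.
\end{proof}

The following proposition is the key to existence.

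\begin{proposition}[Minimum principle]\label{p:min}
Let $b$ be admissible and let $h$ be slowly varying. Let $r\geq0$, $r\not\equiv0$ and $r(x)=0$. Then there is $y\in X$ with $r(y)>0$ and
\[\frac{K[r](y)}{h(y)}<\min\Big\{0,\frac{K[r](x)}{h(x)}\Big\}.\]
\end{proposition}
\begin{proof}
Suppose first that $K[r](x)\geq0$. By connectedness there are $x'\sim y$ with $r(x')=0<r(y)$. Assume $K[r](y)\geq0$. Then \eqref{e:H1} with $c=0$ forces $\theta p(y,x')=1$, so $\theta=2$ and $p(y,x')=1/2$. Hence $y$ has a neighbor $w\neq x'$, and \eqref{e:H2} gives $r(y)=0$. This contradiction shows $K[r](y)<0$.

Suppose now that $K[r](x)<0$. By Lemma~\ref{l:bounds}~(a) there is $y\sim x$ with
\[-(1-4p(y,x))\,r(y)\leq K[r](x)<0,\]
and in particular $r(y)>0$. We apply Lemma~\ref{l:bounds}~(b) at $y$ and bound the eigenvalue by the diagonal entry at $x$. Since $r(x)=0$ and $h$ is slowly varying, we obtain
\[\frac{K[r](y)}{h(y)}\leq-\frac{1-\theta p(y,x)}{h(y)}\,r(y)<-\frac{1-4p(y,x)}{h(x)}\,r(y)\leq\frac{K[r](x)}{h(x)}.\qedhere\]
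\end{proof}

For a finite nonempty set $Y\subseteq X$ let $\Sigma_Y$ be the simplex of all $r\geq0$ which vanish outside of $Y$ and satisfy $\sum_xr(x)=1$. Our last tool is a standard consequence of Brouwer's theorem. The proof uses the map of Nash \cite{Na51}.

\begin{lemma}\label{l:fix}
Let $\Psi:\Sigma_Y\to\R^Y$ be continuous. Assume that $\Psi(r)(x)>\min\Psi(r)$ whenever $x\in Y$ and $r(x)=0$. Then there is $r\in\Sigma_Y$ such that $r$ is positive on $Y$ and $\Psi(r)$ is constant.
\end{lemma}
\begin{proof}
Let $g_r=\Psi(r)-\min\Psi(r)$ and $a_r=\sum_{x\in Y}g_r(x)$. The continuous map $r\mapsto(r+g_r)/(1+a_r)$ of $\Sigma_Y$ into itself has a fixed point $r$, and then $g_r=a_rr$. At a minimum point $x$ of $\Psi(r)$ we have $g_r(x)=0$ and, by assumption, $r(x)>0$. Thus $a_r=0$. So every $x\in Y$ is a minimum point, and $r>0$ on $Y$.
\end{proof}

\section{The case of finite graphs}\label{s:finite}
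\begin{theorem}[Finite graphs]\label{t:finite}
Let $b$ be an admissible graph on a finite set $X$.
\begin{itemize}
\item[(1)] For every $k:X\to\R$ there are a measure $m$ and $c\in\R$ with $K_m=k+c$. In particular, there is a measure of constant curvature.
\item[(2)] At least one of the following statements holds.
\begin{itemize}
\item[$(+)$] Every positive function is a curvature.
\item[$(0)$] The zero function is a curvature.
\item[$(-)$] For every slowly varying $h$, the function $-h$ is a curvature.
\end{itemize}
\end{itemize}
\end{theorem}
\begin{proof}
(1): The pairs $(r,x)$ with $r\in\Sigma_X$ and $r(x)=0$ form a compact set. On this set the continuous function $K[r](x)-\min K[r]$ is positive by Proposition~\ref{p:min} with $h=1$. So it is bounded below by some $\gamma>0$. Choose $\eps>0$ with $\eps(\max k-\min k)<\gamma$. Then Lemma~\ref{l:fix} applies to $\Psi(r)=K[r]-\eps k$. It yields $r>0$ such that $K[r/\eps]-k$ is constant, and we take $m=\eps\deg/(2r)$.

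(2): Assume that $(+)$ and $(-)$ both fail. Choose a positive $k$ and a slowly varying $h$ such that neither $k$ nor $-h$ is a curvature. Define
\[\Psi(r)=\frac{\max\{K[r],0\}}{k}+\frac{\min\{K[r],0\}}{h},\qquad r\in\Sigma_X.\]
If $r(x)=0$, then the vertex $y$ from Proposition~\ref{p:min} satisfies $\Psi(r)(y)<\Psi(r)(x)$. By Lemma~\ref{l:fix} there is $r>0$ for which $\Psi(r)$ equals a constant $c$. If $c>0$, then $K[r/c]=k$, and if $c<0$, then $K[r/|c|]=-h$. Both are excluded, so $K[r]=0$.
\end{proof}

\section{The case of infinite graphs}\label{s:infinite}
\begin{theorem}[Infinite graphs]\label{t:infinite}
Let $b$ be an admissible graph on an infinite set $X$. Then zero is a curvature, or $-h$ is a curvature for every bounded, slowly varying $h$. In particular, there is a measure of constant curvature $0$ or $-1$.
\end{theorem}
\begin{proof}
Let $h$ be bounded and slowly varying. After scaling, $h\leq1$. Fix $o\in X$ and finite sets $X_n\ni o$ which increase to $X$. We solve the equation on $X_n$ with rate zero outside, and then prove a Harnack inequality in order to pass to the limit.

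\medskip
\textbf{Claim 1:} There are $c_n>0$ and $r_n\geq0$ supported in $X_n$ such that $K[r_n]=-c_nh$ on $X_n$ and $r_n(o)+c_n=1$.
\begin{proof}[Proof of Claim 1]
By Proposition~\ref{p:min}, Lemma~\ref{l:fix} applies to the restriction of $K[r]/h$ to $X_n$. It gives $r_n\in\Sigma_{X_n}$ and $c_n\in\R$ with $K[r_n]=-c_nh$ on $X_n$. Using Proposition~\ref{p:min} once more, with some $x\notin X_n$, we see that $c_n>0$. Finally we rescale $r_n$ and $c_n$ by a common factor.
\end{proof}

Let $s_n=r_n+c_n>0$. At every vertex we have $K[r_n]\geq-c_n$ or $r_n=0$. So \eqref{e:H1} and \eqref{e:H2} hold for $r_n$ and $c_n$ on all of $X$.

\medskip
\textbf{Claim 2:} For all $x\sim y$ the sequence $s_n(y)/s_n(x)$ is bounded.
\begin{proof}[Proof of Claim 2]
Assume the contrary, and pass to a subsequence along which this quotient tends to infinity for one pair. Call an ordered pair $(x,y)$ of neighbors \emph{steep} if $s_n(y)/s_n(x)\to\infty$ along this subsequence.

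Let $(x,y)$ be steep. Since $c_n\leq s_n(x)$, we have $r_n(y)/s_n(x)\to\infty$ and $r_n(y)/s_n(y)\to1$. By \eqref{e:H1} this requires $\theta p(y,x)=1$. Hence $\theta=2$ and $p(y,x)=1/2$, and $p\leq1/2$ everywhere by admissibility. In particular, the set $W$ of neighbors of $y$ other than $x$ is not empty. By \eqref{e:H2}, the pair $(y,w)$ is steep for every $w\in W$.

It follows that a steep pair cannot be an edge of a cycle. Indeed, all consecutive pairs along the cycle would be steep, whereas the product of their quotients is one. As every edge at $y$ is steep in one direction, $y$ lies on no cycle. We use this to show
\begin{equation}\label{e:H3}
r_n(y)^2\leq s_n(x)\max_{w\in W}s_n(w)\qquad\text{for all }n.
\end{equation}
We may assume $r_n(y)>0$. By Lemma~\ref{l:bounds}~(c) and $4p-1\leq1$, the matrix $\diag(s_n(\cdot)-r_n(y))+2r_n(y)v_yv_y^T$ is positive semidefinite. For $\alpha,\beta\in\R$ we test it with the vector which has the entry $\alpha/\sqrt2$ at $x$ and the entries $-\beta\sqrt{p(y,w)}$ at $w\in W$. Since $\sum_{w\in W}p(y,w)=1/2$, this gives
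\[\alpha^2s_n(x)+\beta^2\max_{w\in W}s_n(w)-2\alpha\beta\,r_n(y)\geq0,\]
and \eqref{e:H3} follows.

Now choose a steep pair $(x,y)$ and fix $n$ so large that $s_n(y)\geq6s_n(x)$. Writing $s=s_n$ and $c=c_n$, we have
\begin{equation}\label{e:growth}
s(y)\geq2s(x)+4c.
\end{equation}
By \eqref{e:H3} and \eqref{e:growth} there is a steep pair $(y,w)$ with
\[s(w)\geq\frac{(s(y)-c)^2}{s(x)}\geq\frac{2(s(y)-c)^2}{s(y)-4c}\geq2s(y)+4c.\]
So $(y,w)$ satisfies \eqref{e:growth} as well. Iterating, we find that $s$ is unbounded. This is impossible because $r_n$ has finite support.
\end{proof}

Since $s_n(o)=1$ and the graph is connected, Claim~2 shows that $(r_n(x))$ is bounded for every $x$. Along a subsequence, $r_n\to r\geq0$ pointwise and $c_n\to c\in[0,1]$. By Proposition~\ref{p:formula},
\[K[r]=-ch\quad\text{on }X,\qquad r(o)+c=1.\]
These identities exclude $r\equiv0$. As $K[r]/h$ is constant, Proposition~\ref{p:min} shows that $r$ has no zeros. Thus $r$ is the rate of a measure. If $c=0$, then zero is a curvature, and otherwise $K[r/c]=-h$.
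\end{proof}

\begin{remark}\label{r:edge}
A single edge can decide the sign. For standard weights and an edge $x\sim y$ on no cycle of length three or four, Lemma~\ref{l:bounds}~(d) gives
\begin{equation}\label{e:edge}
K_m(x)+K_m(y)\leq\frac{3-d(x)}{m(x)}+\frac{3-d(y)}{m(y)}.
\end{equation}
If $d(x)\geq3$ and $d(y)\geq4$ for one such edge, then no curvature is non-negative, so the negative alternative holds in Theorems~\ref{t:finite} and~\ref{t:infinite}.

On the other hand, the flat alternative cannot be omitted. On $\Z$ with $N=\infty$, the equation $K[r]=-1$ implies $(r(x-1)+1)(r(x+1)+1)=r(x)^2$ by Lemma~\ref{l:bounds}~(c). Then $\log r$ would be positive and strictly concave on $\Z$, which is impossible.
\end{remark}

\section{The case of degree at most four}\label{s:small}
In this section we assume $p(x,y)\geq1/4$ for all $x\sim y$. For standard weights this means $d\leq4$. The equation is then elliptic in the following sense.

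\begin{lemma}[Comparison principle]\label{l:comp}
Assume $p\geq1/4$ on all edges. If $0\leq r\leq r'$ and $r(x)=r'(x)$, then $K[r](x)\leq K[r'](x)$.
\end{lemma}
\begin{proof}
By \eqref{e:T}, the coefficient of $r(y)$ in $\ell_{x,f}(r)$ is non-negative for every $y\neq x$.
\end{proof}

\begin{theorem}[Degree at most four]\label{t:small}
Let $b$ be an admissible graph on a finite set with $p\geq1/4$ on all edges. Then all constant curvatures $c$ have the same sign, and the following holds.
\begin{itemize}
\item[(1)] If $c>0$, then every curvature is positive somewhere, and every positive function is a curvature.
\item[(2)] If $c=0$, then every curvature $k$ satisfies $\min k\leq0\leq\max k$.
\item[(3)] If $c<0$, then every curvature is negative somewhere, and every negative function is the curvature of exactly one measure. An arbitrary function $k$ is a curvature if and only if $K_m\geq k$ for some measure $m$. The curvatures form a convex cone.
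\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:finite} there are $r_0>0$ and $c\in\R$ with $K[r_0]=c$. Given $r>0$, we compare it with the multiples of $r_0$ which touch it from above and from below. Lemma~\ref{l:comp} gives
\begin{equation}\label{e:sign}
\min K[r]\leq c\max\frac r{r_0},\qquad\max K[r]\geq c\min\frac r{r_0}.
\end{equation}
This proves all statements about signs. Every positive function is slowly varying, so Theorem~\ref{t:finite}~(2) yields existence for positive functions in (1) and for negative functions in (3).

Let $K[r]=K[r']=k<0$, and let $\lambda=\max r/r'$ be attained at $x$. Then $k(x)\leq\lambda k(x)$ by Lemma~\ref{l:comp}, so $\lambda\leq1$. By symmetry, $r=r'$.

Now let $c<0$ and $K[r_1]\geq k$ for some $r_1>0$. We use Perron's method. The set $S=\{r\mid r\geq r_1,\ K[r]\geq k\}$ is closed, and it is bounded by the first inequality in \eqref{e:sign}. Let $r$ maximize $\sum_xr(x)$ on $S$. If $K[r](x)>k(x)$ for some $x$, then a small increase of $r(x)$ stays in $S$, by continuity at $x$ and by Lemma~\ref{l:comp} elsewhere. Hence $K[r]=k$. Finally, $K[r+r']\geq K[r]+K[r']$ by Proposition~\ref{p:formula}, so a sum of curvatures is a curvature.
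\end{proof}

\begin{remark}
The condition $K[r]\geq k$ says that finitely many quadratic forms, which depend affinely on $r$, are positive semidefinite. So the criterion in (3) is a system of linear matrix inequalities for $r>0$.

For larger degree the sign restrictions fail. Take $N=\infty$ and the complete bipartite graph with parts of sizes $2$ and $7$, and let the rate be $R$ on the first part and $\varrho$ on the second. By symmetry it suffices to test with functions which, on the neighbors, are constant or sum to zero. The curvatures on the two parts are
\[\min\{R+\varrho,\,3\varrho-R\}\qquad\text{and}\qquad\min\{\varrho-3R/7,\,3R-\varrho\}.\]
Both are $-1/2$ for $R=7/2$, $\varrho=1$, and both are positive for $R=\varrho$.
\end{remark}

\section{The case of girth at least five}\label{s:girth}
\begin{theorem}[Girth at least five]\label{t:girth}
Let $b$ be a finite or infinite graph with standard weights, girth at least five and $d\geq3$.
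\begin{itemize}
\item[(1)] There is a measure of curvature $-1$. Every measure with $K_m\geq-c$, $c\geq0$, satisfies $d/m\leq6c$. In particular, its Laplacian is bounded.
\item[(2)] If $d$ is bounded, then every function which is bounded below is the curvature of at most one measure.
\end{itemize}
\end{theorem}

We replace the comparison principle by a form of diagonal dominance in the variable $s=(1-2/d)r$. For $n\geq3$, $\alpha\in\R^n$ and $\sigma\geq0$ let
\[\Phi_n(\alpha,\sigma)=\lmin\Big(\diag(\alpha)+\frac{\theta\sigma}{n-2}J\Big)-\frac{n\sigma}{n-2},\]
where $J$ is the matrix with all entries one. Then Lemma~\ref{l:bounds}~(c) reads
\begin{equation}\label{e:Phi}
K[r](x)=\Phi_{d(x)}(\alpha,s(x)),\qquad\alpha=\Big(\frac{4-d(y)}{d(y)-2}\,s(y)\Big)_{y\sim x}.
\end{equation}
Note that $|4-d|\leq d-2$ for $d\geq3$.

\begin{lemma}\label{l:dom}
If $\sigma'>\sigma\geq0$ and $\|\alpha'-\alpha\|_\infty\leq\sigma'-\sigma$, then $\Phi_n(\alpha',\sigma')<\Phi_n(\alpha,\sigma)$.
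\end{lemma}
\begin{proof}
As $\Phi_n$ is $1$-Lipschitz in $\alpha$ for the norm $\|\cdot\|_\infty$, it suffices to show that $\Phi_n(\alpha,\sigma)+\sigma$ is strictly decreasing in $\sigma$. With $\tau=\sigma/(n-2)$ this function is
\[G(\tau)=\lmin(\diag(\alpha)+\theta\tau J)-2\tau.\]
The case $\theta\leq0$ is clear. Let $\theta,\tau>0$, let $g$ be a unit eigenvector for the smallest eigenvalue, and let $a=(\sum_ig_i)^2$. No coordinate vector is an eigenvector, since the off-diagonal entries do not vanish. Therefore,
\[\min\alpha+\theta\tau a\leq\lmin(\diag(\alpha)+\theta\tau J)<\min\alpha+\theta\tau,\]
and so $a<1$. Testing with $g$ gives $G(\tau')\leq G(\tau)+(\tau'-\tau)(\theta a-2)<G(\tau)$ for $\tau'>\tau$. By continuity, $G$ is strictly decreasing on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:girth}]
(1): Let $K[r]\geq-c$ and $x\in X$. For $y\sim x$, Lemma~\ref{l:bounds}~(d) at $y$ gives $s(y)\leq c+r(x)/3$. Testing the matrix in \eqref{e:Phi} with a vector orthogonal to the constants gives
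\[r(x)\leq c+\max_{y\sim x}s(y)\leq2c+r(x)/3.\]
Hence $d/m=2r\leq6c$. The case $c=0$ shows that no measure has non-negative curvature. So existence follows from Theorems~\ref{t:finite} and~\ref{t:infinite}.

(2): Let $r\neq r'$ be positive, and let $K[r]=K[r']$ be bounded below. By (1), the number $V=\sup|s'-s|>0$ is finite. Exchanging $r$ and $r'$ if necessary, we find vertices $x_j$ with $s'(x_j)-s(x_j)\to V$. After passing to a subsequence, all $x_j$ have the same degree $n$, and the arguments of $\Phi_n$ in \eqref{e:Phi} for $r$ and $r'$ converge to some $(\alpha,\sigma)$ and $(\alpha',\sigma')$. Then $\|\alpha'-\alpha\|_\infty\leq V=\sigma'-\sigma$ and $\Phi_n(\alpha,\sigma)=\Phi_n(\alpha',\sigma')$. This contradicts Lemma~\ref{l:dom}.
\end{proof}

\begin{remark}
Slow variation cannot be omitted from Theorem~\ref{t:finite}. Let $N\geq2$, and let $b$ as above be finite, $n$-regular with $n\geq5$, and bipartite with parts $X_1$ and $X_2$. Let $\gamma=1-4/n$ and suppose $K[r]=-h$, where $h$ equals a constant $h_i$ on $X_i$. Put $A=\max_{X_1}r$ and $B=\min_{X_2}r$. Lemma~\ref{l:bounds}~(c) at the points where these values are attained gives $h_1\geq A+\gamma B$ and $h_2\leq\gamma A+B$. Hence $h_1>\gamma h_2$, and by symmetry $h_2>\gamma h_1$. For $N=2$ this is exactly the condition that $h$ is slowly varying.
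\end{remark}

In both uniqueness theorems the measure on a finite graph can be found by the flow of \cite{HLW24} with a forcing term. This parallels the result of \cite{LL26} for the Lin-Lu-Yau curvature.

\begin{theorem}[Ricci flow]\label{t:flow}
Let $X$ be finite and $k=K_{m_*}$. Assume that $b$ is as in Theorem~\ref{t:girth}, or that $p\geq1/4$ on all edges and $k<0$. Then, for every initial measure, the solution of
\[\partial_tm=k-K_m\]
exists for all $t\geq0$ and converges to $m_*$.
\end{theorem}
\begin{proof}
In terms of the rate, the equation is $\partial_tr=2r^2(K[r]-k)/\deg$, and its right hand side is locally Lipschitz. Let $r_*$ be the rate of $m_*$. Put $\omega=d/(d-2)$ in the first case and $\omega=r_*$ in the second. For $r\geq0$, $r\neq r_*$, let $V=\max|r-r_*|/\omega$, and call $x$ \emph{extremal} if the maximum is attained at $x$. For extremal $x$ with $r(x)>0$ we have
\begin{equation}\label{e:opp}
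(r-r_*)(x)\cdot(K[r]-k)(x)<0.
\end{equation}
In the first case this follows from \eqref{e:Phi} and Lemma~\ref{l:dom}. In the second case it follows from Lemma~\ref{l:comp}, by comparing $r$ with $(1\pm V)r_*$.

Consider a solution other than the stationary one $r_*$. Along it, $V$ is locally Lipschitz, and by \eqref{e:opp}
\[V'(t)=-\frac{2r(t,x)^2}{\omega(x)\deg(x)}\,\big|K[r(t)](x)-k(x)\big|\]
for almost every $t$ and every $x$ which is extremal at time $t$. So $V$ decreases and $r$ stays bounded. Then $\partial_tr\geq-Cr$ for some $C$, and the solution exists and is positive for all times.

Assume $V(t)\to V_\infty>0$. At an extremal vertex, either $r(t,x)\geq r_*(x)$ or $0<r(t,x)=r_*(x)-V(t)\omega(x)$, and the last expression is nondecreasing in $t$. So there is $\eps>0$ such that $r(t,x)\geq\eps$ at all extremal vertices for large $t$. The pairs $(r,x)$ with $r\geq0$, $V_\infty\leq V\leq V(0)$, $x$ extremal and $r(x)\geq\eps$ form a compact set, on which $|K[r](x)-k(x)|$ is positive by \eqref{e:opp}. Hence $V'$ is eventually bounded above by a negative constant, a contradiction.
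\end{proof}

\section{The case of leaves and triangles}\label{s:sharp}
We first show that neither part of admissibility can be removed.

\begin{theorem}[Non-existence]\label{t:non}
The following graphs carry no measure of constant curvature.
\begin{itemize}
\item[(1)] For $4\leq N\leq\infty$: the tree with two vertices of degree three and four leaves, with standard weights.
\item[(2)] For $N=\infty$: two triangles joined by an edge, with standard weights.
\item[(3)] For $N=2$: a path $w\sim y\sim z\sim w'$ with weights one, together with a vertex $x$ with $b(x,y)=2\eps$ and $b(x,z)=\eps$, for all small $\eps>0$.
\end{itemize}
\end{theorem}
\begin{proof}
In (1) and (2), inequality \eqref{e:edge} for the central edge shows that a constant curvature cannot be positive. So it suffices to show that every curvature is positive somewhere.

(1): For a leaf $y$ with neighbor $x$, Lemma~\ref{l:bounds}~(c) and $\theta\geq1$ give $K[r](y)=(\theta-1)r(y)+r(x)/3>0$.

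(2): Let $x,y,z$ be a triangle with $d(x)=3$ and $r(y)\leq r(z)$. For $f\in F_y$ put $\alpha=f(x)$ and $\beta=f(z)$, so that $\alpha^2+\beta^2=2$. We have $T_f(x)\geq0$ by \eqref{e:T}, and $T_f(z)=\beta^2+\frac12(\alpha-2\beta)^2$. Thus
\[\ell_{y,f}(r)\geq\Big(\alpha\beta+\frac12T_f(z)\Big)r(y)=\Big(\frac{\alpha^2}4+\frac{3\beta^2}2\Big)r(y)\geq\frac{r(y)}2.\]

(3): Here $\theta=0$. We compute the limit $K_0[r]$ of $K[r]$ as $\eps\to0$. For $f\in F_y$ let $g=\sqrt{p(y,\cdot)}f$. With the optimal choice $f(w')=2f(z)$, the coefficients of $r(w)$, $r(z)$ and $r(x)$ in $\ell_{y,f}(r)$ are $3g(w)^2$,
\begin{gather*}
(4p(z,y)-1)g(z)^2+p(y,z)p(z,x)(f(x)-2f(z))^2,\\
(4p(x,y)-1)g(x)^2+p(y,x)p(x,z)(f(z)-2f(x))^2.
\end{gather*}
As quadratic forms in the unit vector $g$, the last two converge to $g(z)^2+g(x)^2/4$ and $3g(x)^2$. At $z$ the computation is the same with $1$ in place of $1/4$. At $x$ the probabilities $2/3$ and $1/3$ do not depend on $\eps$. We obtain, uniformly on $\Sigma_X$,
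\begin{align*}
K_0[r](w)&=r(y)-r(w),\qquad K_0[r](w')=r(z)-r(w'),\\
K_0[r](y)&=\min\{3r(w),\,r(z),\,3r(x)+r(z)/4\}-r(y),\\
K_0[r](z)&=\min\{3r(w'),\,r(y)\}-r(z),\\
K_0[r](x)&=\min_{(\alpha,\beta)\neq0}\frac{q(\alpha,\beta)}{2\alpha^2+\beta^2}-r(x),
\end{align*}
where
\[q(\alpha,\beta)=2r(y)\big(\tfrac12(\beta-2\alpha)^2-\alpha^2\big)+r(z)\big(\tfrac12(\alpha-2\beta)^2-\beta^2\big).\]

If the statement fails along a sequence $\eps\to0$, then by compactness $K_0[r]$ equals a constant $c$ for some $r\in\Sigma_X$. The choice $\alpha=\beta$ gives
\begin{equation}\label{e:bull}
c\leq-r(x)-\tfrac16(2r(y)+r(z)).
\end{equation}
If $c\geq0$, then \eqref{e:bull} and the equations at $w$ and $w'$ force $r\equiv0$. So we can rescale to $c=-1$. The equations at $w$ and $w'$ show that the terms $3r(w)$ and $3r(w')$ do not attain the minima. Hence $r(z)=r(y)+1$, and then $r(y)-1=3r(x)+r(z)/4$. This means
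\[r(y)=\tfrac53+4r(x),\qquad r(z)=\tfrac83+4r(x).\]
Now \eqref{e:bull} yields $r(x)=0$, and therefore
\[q(\alpha,\beta)+2\alpha^2+\beta^2=\tfrac43(\alpha-\beta)(5\alpha-4\beta).\]
This form takes negative values. So $K_0[r](x)<-1$, a contradiction.
\end{proof}

On finite graphs all obstructions disappear if the dimension parameter is small enough.

\begin{theorem}[Arbitrary finite graphs]
Let $b$ be any graph on a finite set, and let $p_{\min}$ and $p_{\max}$ be the extreme values of $p$ on the edges. If
\[\frac4N>1+3p_{\max}+\max\{1-4p_{\min},0\},\]
then there is a measure of constant curvature. This applies to every graph if $N\leq4/5$, and to every regular graph of degree at least four with standard weights if $N\leq2$.
\end{theorem}
\begin{proof}
Let $r\in\Sigma_X$ vanish at $x$ and attain its maximum $M$ at $y$. The indicator function $f$ of $X\setminus\{y\}$ lies in $F_y$, and $T_f(w)=3p(w,y)$ for $w\sim y$. By the assumption and Lemma~\ref{l:bounds}~(a),
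\[K[r](y)\leq(\theta-1+3p_{\max})M<-\max\{1-4p_{\min},0\}\,M\leq K[r](x).\]
Hence Lemma~\ref{l:fix} applies to $\Psi(r)=K[r]$.
\end{proof}

\begin{thebibliography}{CKL+25}
\bibitem[BE85]{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math.\ 1123, 177--206. Springer, 1985.
\bibitem[CKL+25]{CKLMPS25} D.~Cushing, S.~Kamtue, S.~Liu, F.~M\"unch, N.~Peyerimhoff, and B.~Snodgrass. Bakry-\'Emery curvature sharpness and curvature flow in finite weighted graphs: theory. \emph{Manuscripta Math.}, 176:11, 2025.
\bibitem[CKLP22]{CKLP22} D.~Cushing, S.~Kamtue, S.~Liu, and N.~Peyerimhoff. Bakry-\'Emery curvature on graphs as an eigenvalue problem. \emph{Calc. Var. Partial Differential Equations}, 61:62, 2022.
\bibitem[CL03]{CL03} B.~Chow and F.~Luo. Combinatorial Ricci flows on surfaces. \emph{J. Differential Geom.}, 63:97--129, 2003.
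\bibitem[CLP20]{CLP20} D.~Cushing, S.~Liu, and N.~Peyerimhoff. Bakry-\'Emery curvature functions on graphs. \emph{Canad. J. Math.}, 72:89--143, 2020.
\bibitem[Ge17]{Ge17} H.~Ge. Kazdan-Warner equation on graph in the negative case. \emph{J. Math. Anal. Appl.}, 453:1022--1027, 2017.
\bibitem[GJ18]{GJ18} H.~Ge and W.~Jiang. Kazdan-Warner equation on infinite graphs. \emph{J. Korean Math. Soc.}, 55:1091--1101, 2018.
\bibitem[GLSW18]{GLSW18} X.~Gu, F.~Luo, J.~Sun, and T.~Wu. A discrete uniformization theorem for polyhedral surfaces. \emph{J. Differential Geom.}, 109:223--256, 2018.
\bibitem[GLY16]{GLY16} A.~Grigor'yan, Y.~Lin, and Y.~Yang. Kazdan-Warner equation on graph. \emph{Calc. Var. Partial Differential Equations}, 55:92, 2016.
\bibitem[HLL26]{HLL26} B.~Hua, Y.~Lin, and S.~Liu. The Ollivier Ricci flow with prescribed curvature on infinite graphs. arXiv:2606.09017, 2026.
\bibitem[HLW24]{HLW24} B.~Hua, Y.~Lin, and T.~Wang. A version of Bakry-\'Emery Ricci flow on a finite graph. arXiv:2402.07475, 2024.
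\bibitem[KS18]{KS18} M.~Keller and M.~Schwarz. The Kazdan-Warner equation on canonically compactifiable graphs. \emph{Calc. Var. Partial Differential Equations}, 57:70, 2018. arXiv:1707.08318.
\bibitem[KW74a]{KW74a} J.~L. Kazdan and F.~W. Warner. Curvature functions for compact 2-manifolds. \emph{Ann. of Math.}, 99:14--47, 1974.
\bibitem[KW74b]{KW74b} J.~L. Kazdan and F.~W. Warner. Curvature functions for open 2-manifolds. \emph{Ann. of Math.}, 99:203--219, 1974.
\bibitem[LL26]{LL26} Y.~Lin and S.~Liu. The Ricci flow with prescribed curvature on graphs. arXiv:2603.10479, 2026.
\bibitem[LY10]{LY10} Y.~Lin and S.-T. Yau. Ricci curvature and eigenvalue estimate on locally finite graphs. \emph{Math. Res. Lett.}, 17:343--356, 2010.
\bibitem[Na51]{Na51} J.~Nash. Non-cooperative games. \emph{Ann. of Math.}, 54:286--295, 1951.
\bibitem[Sch99]{Sch99} M.~Schmuckenschl\"ager. Curvature of nonlocal Markov generators. In \emph{Convex geometric analysis}, MSRI Publ.\ 34, 189--197. Cambridge Univ. Press, 1999.
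\bibitem[St18]{St18} K.-T. Sturm. Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes. \emph{J. Funct. Anal.}, 275:793--829, 2018.
\bibitem[SW22]{SW22} L.~Sun and L.~Wang. Brouwer degree for Kazdan-Warner equations on a connected finite graph. \emph{Adv. Math.}, 404:108422, 2022.
\end{thebibliography}
\end{document}
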